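# Initial traces for p-Laplace type diffusion with an arbitrary nondecreasing absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every nonnegative solution of $u_t-\Delta_pu+f(u)=0$ has an initial trace, for every $p>1$ and every continuous nondecreasing $f$ with $f(0)=0$. No subcriticality, convexity or Keller–Osserman condition is needed. The result is local and allows measurable coefficients. We also give an integral criterion under which the singular set of the trace is either empty or the whole domain. A convex example shows that failure of the Keller–Osserman condition does not suffice for this.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$ be open, $N\ge1$ and $p>1$. We study

$$u_t-\operatorname{div}A(x,t,\nabla u)+f(u)=0\quad\text{in }\Omega\times(0,T).\tag{1}$$

Throughout, $f:[0,\infty)\to[0,\infty)$ is continuous and nondecreasing, with $f(0)=0$. The Carathéodory field $A$ is defined for all $(x,t)\in\mathbb R^{N+1}$ and satisfies, for some $c_0,c_1>0$,

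$$A(x,t,\xi)\cdot\xi\ge c_0|\xi|^p,\qquad |A(x,t,\xi)|\le c_1|\xi|^{p-1},\qquad (A(x,t,\xi)-A(x,t,\xi'))\cdot(\xi-\xi')\ge0 .$$

The *model equation* is (1) with $A=|\xi|^{p-2}\xi$ and $\Omega=\mathbb R^N$. A *solution* is a nonnegative continuous function in $L^p_{loc}(0,T;W^{1,p}_{loc}(\Omega))$ satisfying (1) in distributions. We write $u(t)=u(\cdot,t)$.

Let $\mathcal S\subset\Omega$ be relatively closed and let $\mu$ be a nonnegative Radon measure on $\mathcal R=\Omega\setminus\mathcal S$. We say that $u$ has *initial trace* $(\mathcal S,\mu)$ if

$$\lim_{t\to0}\int u(t)\varphi\,dx=\int\varphi\,d\mu\quad\text{for all }\varphi\in C_c(\mathcal R),\tag{2}$$

$$\lim_{t\to0}\int_Ou(t)\,dx=\infty\quad\text{for every open }O\subset\Omega\text{ meeting }\mathcal S.\tag{3}$$

### Known results

Put $q=p-1+p/N$ and $F(s)=\int_0^sf$. When $f>0$ on $(0,\infty)$, put

$$J=\int_1^\infty\frac{ds}{f(s)},\qquad K=\int_1^\infty\frac{ds}{F(s)^{1/p}}.$$

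The Keller–Osserman condition is $K<\infty$. The subcriticality condition is

$$\int_1^\infty f(s)s^{-q-1}ds<\infty.\tag{S}$$

For the $p$-Laplacian, every solution is known to have a trace in the following cases.

- $f$ is a power: Marcus and Véron [7] for $p=2$, and Bidaut-Véron, Chasseigne and Véron [2] for general $p$.
- $p=2$, $\Omega=\mathbb R^N$ and $K<\infty$: Nguyen Phuoc and Véron [9].
- $p\ge2$, $\Omega=\mathbb R^N$ and (S) holds. This is the main theorem of Nguyen Phuoc and Véron [10, Theorem 1.8].

For $p=2$, arbitrary $f$ is allowed in [1], but $u$ and $f(u)$ are assumed integrable up to $t=0$. Nonautonomous absorption is studied in [8]. In that setting (2)–(3) require extra hypotheses, as the example below shows.

Under (S) and for $p\geq2$, the model equation has fundamental solutions $u_m$ with initial data $m\delta_0$. Let $\phi_a$ solve $\phi'=-f(\phi)$, $\phi(0)=a$. Let $\phi_\infty=\lim_{a\to\infty}\phi_a$, which is identically $+\infty$ if $J=\infty$.

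For $p>2$, [10, Theorem 1.9] shows that $\mathcal S$ is $\emptyset$ or $\mathbb R^N$ if $K=\infty$ and if one *assumes* that $\lim_m u_m=\phi_\infty$. That assumption is verified in [10] for $f=s^\alpha\ln^\beta(1+s)$ with $1\le\alpha<p-1$. For $p=2$ it is verified in [9] under hypotheses which force $f(s)=O(s\ln^2s)$.

### New results

The main theorem removes all growth hypotheses on $f$ and the restriction on $p$.

**Theorem 1.** *For every $p>1$, every open set $\Omega$, and all $A$ and $f$ as above, every solution of (1) has an initial trace $(\mathcal S,\mu)$. Moreover, $f(u)$ and $|\nabla u|^{p-1}$ belong to $L^1_{loc}(\mathcal R\times[0,T))$.*

To my knowledge this is new even for $u_t-\Delta u+f(u)=0$. In the setting of [10, Theorem 1.8], the bound $u(x,t)\ge\lim_mu_m(x-y,t)$ for $y\in\mathcal S$ follows from (3) by the stability argument of [10, Proposition 5.1].

**Example.** Theorem 1 fails for time-dependent absorption, even linear absorption. The function

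$$u=t^{-N/2}\exp\frac{2+\sin\ln t-|x|^2}{4t}$$

solves $u_t-\Delta u+V(t)u=0$ with $V=(2+\sin\ln t-\cos\ln t)/(4t^2)>0$. On each closed ball in $\{1<|x|^2<3\}$, its mass has lower limit $0$ and upper limit $\infty$ as $t\to0$.

For the second result, define

$$F_*(s)=s^{q+1}\int_s^\infty f(\sigma)\sigma^{-q-1}d\sigma,\qquad K_*=\int_1^\infty\frac{ds}{F_*(s)^{1/p}}.$$

Monotonicity of $f$ gives

$$F(s)\le sf(s)\le qF_*(s).\tag{4}$$

**Theorem 2.** *Let $p\ge2$ and $f>0$ on $(0,\infty)$. Assume (S) and $K_*=\infty$.*

*(a) If $\Omega$ is connected and $u$ solves (1), then either $\mathcal S=\emptyset$, or $u(t)\to\infty$ locally uniformly in $\Omega$ as $t\to0$.*

*(b) For the model equation, $\lim_mu_m=\phi_\infty$, and every solution with $\mathcal S\ne\emptyset$ satisfies $u\ge\phi_\infty$. In particular, if $J=\infty$, every trace is a Radon measure.*

Suppose that $f(s')\le C(s'/s)^\lambda f(s)$ for $s'\ge s\ge1$, with some $\lambda<q$. Then $F_*\le C'F$ for large $s$, so $K_*=\infty$ is equivalent to $K=\infty$. In this class the criterion is necessary and sufficient, because $K<\infty$ makes $\lim u_m$ singular only at the origin [10, Theorem 1.2]. Theorem 2 covers the cases of [9, 10] mentioned above. It also covers the borderline family $s^{p-1}\ln^\beta(1+s)$, $0\le\beta\le p$.

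In general, $K_*$ cannot be replaced by $K$.

**Theorem 3.** *For every $p\ge2$ and $N\ge1$ there is a convex $f$, with $f(s)/s^{p-1}$ increasing from $0$ to $\infty$, such that:*

- *(S) holds, $J<\infty$ and $K=\infty$;*
- *$U=\lim_mu_m$ solves the model equation, has trace $(\{0\},0)$, and vanishes continuously at every point $(x,0)$ with $x\neq0$.*

Thus a very singular solution can exist without the Keller–Osserman condition, and the extra assumption in [10, Theorem 1.9] cannot be dropped. I do not claim a necessary and sufficient condition for the alternative in Theorem 2(a) for arbitrary $f$.

### Method

The difficulty in Theorem 1 is to exclude oscillating mass, as in the example. Proposition 7 shows that a large value which does not come from the initial data forces the solution to be large on a ball of fixed radius, with constants independent of $f$.

The proof balances, level by level, the growth of subsolutions against the spreading of supersolutions. This idea comes from Julin's Harnack inequality for elliptic equations [5]; see [11, 12] for recent extensions to other stationary equations. Here it is implemented by a chain of intrinsic cylinders and combined with $L^1$ contraction. The integral estimates in Section 4 adapt those of [2].

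## 2. Standard tools

The *data* are $N,p,c_0,c_1$. Test functions depending on a solution are justified by Steklov averaging. In this section $p\ge2$.

The rescaling

$$\tilde u(x,t)=k^{-1}u(x_0+rx,\ t_0+k^{2-p}r^pt)\tag{5}$$

preserves the data and replaces $f$ by $\tilde f(s)=r^pk^{1-p}f(ks)$.

**(T1) Regularity** [3, Chapter III; classical for $p=2$]. Bounded weak solutions are locally Hölder continuous, with interior estimates depending only on the data and on bounds for $u$ and $f(u)$. Locally uniform limits of solutions of the model equation are solutions.

**(T2) Dirichlet problems.** Let $u$ be a solution, $B\Subset\Omega$ a ball, $0<s<T'<T$, and $0\le w_0\le u(s)$ measurable. Let $g=0$ or $g=u$. There is a solution $w\in C([s,T'];L^2(B))$ with

$$w(s)=w_0,\qquad w-g\in L^p(s,T';W_0^{1,p}(B)),\qquad 0\le w\le u.$$

If $g=u$, then

$$\int_B(u-w)(t)\le\int_B(u(s)-w_0)\qquad(s\le t\le T').\tag{6}$$

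For existence, replace $f$ by a bounded continuous nondecreasing function on $\mathbb R$ which agrees with it on $[0,\max_{\bar B\times[s,T']}u]$. Then apply the existence theorem for monotone coercive evolution equations [13, Chapter 30] to $w-g$. Testing with $w_-$ and $(w-u)_+$ gives $0\le w\le u$. Testing the difference of the equations with $\min\{(u-w)/\delta,1\}$ and letting $\delta\to0$ gives (6).

**(T3) Expansion of positivity** [4, Chapter 4]. For each $\alpha\in(0,1]$ there are $\eta_0\in(0,1)$, $b>0$ and $\Gamma\ge\max\{2,b\}$, depending only on $\alpha$ and the data, with the following property. Let $v\ge0$ be a continuous weak supersolution of $v_t-\operatorname{div}A(x,t,\nabla v)=0$ near $\bar B_{\Gamma d}(x)\times[t,t+\Gamma k^{2-p}d^p]$. If

$$|\{v(t)\ge k\}\cap B_d(x)|\ge\alpha|B_d|,$$

then $v(t+bk^{2-p}d^p)\ge\eta_0k$ on $B_{2d}(x)$.

**(T4) Embedding** [3, Chapter I, Proposition 3.1]. If $v$ vanishes on the lateral boundary of a cylinder and $e\in\{1,p\}$, then

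$$\iint|v|^{p(1+e/N)}\le C\Big(\iint|\nabla v|^p\Big)\Big(\sup_t\int|v|^e\Big)^{p/N}.$$

**(T5) Fundamental solutions.** These facts concern the model equation and are not used for Theorem 1.

Let $v_m$ be the Barenblatt solution of $v_t=\Delta_pv$ with mass $m$; for $p=2$ it is the Gaussian. Under (S), $u_m=u[f,m]$ is the decreasing limit, as $\varepsilon\to0$, of the semigroup solutions equal to $v_m(\varepsilon)$ at time $\varepsilon$ [10, Section 2]. The construction does not use strict positivity of $f$. One has

$$u[f,m]\le\min\{v_m,\phi_\infty\},\qquad \lim_{t\to0}\|v_m(t)-u[f,m](t)\|_1=0 .$$

By comparison, $u[f,m]$ is nondecreasing in $m$ and nonincreasing in $f$. By $L^1$ contraction, its mass is nonincreasing in $t$, and so is $\|(u[f_1,m_1]-u[f_2,m_2])_+(t)\|_1$ whenever $f_1\ge f_2$.

Finally, a solution of $v_t=\Delta_pv$ with nonnegative integrable data of mass $m$ satisfies $\|v(t)-v_m(t)\|_1\to0$ as $t\to\infty$. See [6] for $p>2$; the case $p=2$ is classical.

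## 3. Superlevel sets contain large balls

In this section $p\ge2$ and $u$ is a solution in $\Omega\times(0,T)$.

### Expansion with absorption

Fix $k,d,t$ and put $\theta=k^{2-p}d^p$. The truncation $\min\{u,k\}$ is a supersolution of the equation without absorption and with right-hand side $-f(k)$. Hence

$$v(x,\tau)=\min\{u(x,\tau),k\}+f(k)(\tau-t+\theta)$$

is a nonnegative supersolution of the homogeneous equation for $\tau>t-\theta$. Set $\eta=\eta_0/2$ and $\varepsilon=\eta_0/(2b+2)$. Then (T3) gives:

**(E)** *Suppose that $\bar B_{\Gamma d}(x)\times[t,t+\Gamma k^{2-p}d^p]\subset\Omega\times(0,T)$, that $f(k)d^p\le\varepsilon k^{p-1}$, and that $|\{u(t)\ge k\}\cap B_d(x)|\ge\alpha|B_d|$. Then $u(t+bk^{2-p}d^p)\ge\eta k$ on $B_{2d}(x)$.*

Let $\eta_1,\varepsilon_1,b_1,\Gamma_1$ be the constants for $\alpha=1$, and fix

$$\Lambda=1/\eta_1>2.$$

Applying (E) at every centre in $\bar B_{\rho-d}(x)$ gives:

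**(G)** *Suppose that $u(t)\ge k$ on $B_\rho(x)$, that $0<d\le\rho$, and that $f(k)d^p\le\varepsilon_1k^{p-1}$. If $\bar B_{\rho+\Gamma_1d}(x)\times[t,t+\Gamma_1k^{2-p}d^p]\subset\Omega\times(0,T)$, then*

$$u(t+b_1k^{2-p}d^p)\ge k/\Lambda\quad\text{on }B_{\rho+d}(x).$$

Call $B\Subset\Omega$ a *blow-up ball* if $\limsup_{t\to0}\inf_Bu(t)=\infty$.

**Lemma 4.** *If $B$ is a blow-up ball, then $\lim_{t\to0}\inf_Bu(t)=\infty$.*

*Proof.* Let $B=B_\rho(x)$ and $k>0$. Choose $d_0\in(0,\rho]$ so small that

$$f(k)d_0^p\le\varepsilon_1k^{p-1},\qquad \bar B_{\rho+\Gamma_1d_0}(x)\subset\Omega,\qquad 2\Gamma_1k^{2-p}d_0^p<T.$$

Let $0<t<b_1k^{2-p}d_0^p$. There is $s\in(0,t)$ with $u(s)\ge k$ on $B$. Write $t=s+b_1k^{2-p}d^p$ with $0<d<d_0$. By (G), $u(t)\ge k/\Lambda$ on $B$. ∎

The next lemma says that radii obtained at different levels can be added, even if the corresponding balls occur at unrelated places and times.

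**Lemma 5.** *Let $\alpha\in(0,1]$ and $H>0$. There is $c\in(0,1)$, depending only on $\alpha$, $H$ and the data, with the following property. Let $k>0$ and $r_0,\dots,r_n>0$, and put*

$$k_j=\Lambda^jk,\qquad r=\sum_jr_j,\qquad\theta=k^{2-p}\sum_jr_j^p.$$

*Suppose that for each $j$ there is $(x_j,t_j)$ with $\bar B_{2r}(x_j)\times[t_j,t_j+\theta]\subset\Omega\times(0,T)$ and*

$$f(k_j)r_j^p\le Hk_j^{p-1},\qquad|\{u(t_j)\ge k_j\}\cap B_{r_j}(x_j)|\ge\alpha|B_{r_j}|.\tag{7}$$

*Then there are an index $i$, a point $y\in B_{2r_i}(x_i)$ and a time $t\in[t_i,t_i+\theta]$ such that $B_{cr}(y)\subset B_{2r}(x_i)$ and $u(t)\ge ck$ on $B_{cr}(y)$.*

*Proof.* Let $\eta,\varepsilon,b,\Gamma$ be the constants in (E) for the density $2^{-N}\alpha$. Put $\kappa=\min\{\eta,1/\Lambda\}$ and $\Gamma_*=\max\{\Gamma,\Gamma_1\}$. Choose $\sigma>0$ with

$$H\sigma^p\le\min\{\varepsilon,\varepsilon_1\kappa^{p-1}\},\qquad\Gamma_*\kappa^{2-p}\sigma^p\le1,\qquad(1+\Gamma_*)\sigma\le\tfrac12.\tag{8}$$

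Set $d_j=\sigma r_j$, $D_j=\sum_{l=j}^nd_l$ and $D_{n+1}=0$.

Let $E_j$ be the set whose measure appears in (7). By Fubini's theorem,

$$\int_{B_{r_j+d_j}(x_j)}|E_j\cap B_{d_j}(y)|\,dy=|E_j|\,|B_{d_j}|.$$

So there is $y_j\in B_{3r_j/2}(x_j)$ with $|E_j\cap B_{d_j}(y_j)|\ge2^{-N}\alpha|B_{d_j}|$. By (E) and (8),

$$u\ge\kappa k_j\ \text{ on }B_{2d_j}(y_j)\text{ at some time in }[t_j,t_j+k^{2-p}r_j^p].\tag{9}$$

We claim that for each $j$ there are $i\ge j$ and $\tau$ such that

$$t_i\le\tau\le t_i+k^{2-p}\sum_{l\ge j}r_l^p,\qquad u(\tau)\ge\kappa k_j\ \text{ on }B_{D_j}(y_i).$$

We use downward induction on $j$. If $D_{j+1}\le d_j$, which includes the case $j=n$, then $D_j\le2d_j$, and (9) gives the claim with $i=j$.

Otherwise $d_j<D_{j+1}$. Take $i$ and $\tau$ from the claim for $j+1$. We apply (G) on $B_{D_{j+1}}(y_i)$, with $d=d_j$, at the level $\ell=\kappa k_{j+1}$. Since $\kappa k_j\le\ell\le k_j$,

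$$f(\ell)d_j^p\le H\sigma^pk_j^{p-1}\le\varepsilon_1\ell^{p-1}.$$

By (8), the cylinder required in (G) has radius at most $r/2$ and duration at most $k^{2-p}r_j^p$. It therefore lies in $\bar B_{2r}(x_i)\times[t_i,t_i+\theta]$. As $\ell/\Lambda=\kappa k_j$, (G) gives the claim for $j$.

Finally take $j=0$, note that $D_0=\sigma r$, and set $c=\min\{\kappa,\sigma\}$. ∎

**Lemma 6.** *There are $\alpha\in(0,1]$ and $H>0$, depending only on the data, with the following property. Let $w$ be a solution near $Q=\bar B_r(x)\times[t-k^{2-p}r^p,t]$, with $w(x,t)=4k>0$ and $w\le4\Lambda k$ on $Q$. Then*

$$f(k)r^p\le Hk^{p-1},\qquad|\{w(t')\ge k\}\cap B_r(x)|\ge\alpha|B_r|$$

*for some $t'\in[t-k^{2-p}r^p,t]$.*

*Proof.* By (5), assume $k=r=1$ and $(x,t)=(0,0)$. Let $0\le\zeta\le1$ be Lipschitz and vanish on the parabolic boundary of $Q$. For $h\ge1$, test with $(w-h)_+\zeta^p$ and put $v=(w-h)_+\zeta$. Since $w\le4\Lambda$ and $p\ge2$, we obtain

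$$\sup_t\int v^p+\iint|\nabla v|^p+\iint f(w)(w-h)_+\zeta^p\le C\iint_{\{w>h\}}\big(|\nabla\zeta|^p+|\zeta_t|\big),\tag{10}$$

where $C$ depends only on the data. Put

$$\rho_i=\tfrac14(1+2^{-i}),\quad Q_i=B_{\rho_i}\times(-\rho_i,0),\quad h_i=3-2^{-i},\quad Y_i=|\{w>h_i\}\cap Q_i|.$$

Use (10) with $h=h_i$ and a cutoff between $Q_{i+1}$ and $Q_i$, and then (T4) with $e=p$. This gives $Y_{i+1}\le C^{i+1}Y_i^{1+p/N}$.

Hence there is $\nu>0$, depending only on the data, such that $Y_0\le\nu$ implies $Y_i\to0$. By continuity, that would give $w(0,0)\le3$, which is false. So $Y_0>\nu$, and Fubini's theorem gives the density bound.

Now use (10) with $h=1$ and $\zeta=1$ on $Q_0$. It gives $f(1)\nu\le f(1)Y_0\le C$. ∎

**Proposition 7.** *There is $c>0$, depending only on the data, with the following property. Let $k,r>0$, $\theta=k^{2-p}r^p$, $\bar B_{3r}(x_0)\subset\Omega$ and $0<t_0<T-\theta$. Let $w$ be a solution near $Q=\bar B_r(x_0)\times[t_0-\theta,t_0]$, with $w\le u$ where $t>0$ and $w=0$ where $t\le0$.*

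*If $w(x_0,t_0)=4k$, then at some time in $(0,t_0+\theta]$ we have $u\ge ck$ on a ball of radius $cr$ contained in $B_{3r}(x_0)$.*

*Proof.* Put $k_j=\Lambda^jk$ and $\tau_0=t_0$. We construct points $(x_j,\tau_j)$ with $w(x_j,\tau_j)=4k_j$, together with radii $r_j$.

Suppose $(x_j,\tau_j)$ is given and $R_j=r-\sum_{l<j}r_l>0$. Let $r_j$ be the largest $\rho\in(0,R_j]$ such that

$$w\le4k_{j+1}\quad\text{on }\bar B_\rho(x_j)\times[\tau_j-k_j^{2-p}\rho^p,\tau_j].$$

It exists by continuity. If $r_j=R_j$, stop. Otherwise the maximum of $w$ on the cylinder with $\rho=r_j$ equals $4k_{j+1}$, and we let $(x_{j+1},\tau_{j+1})$ be a maximum point.

All these cylinders lie in $Q$, because their radii sum to at most $r$ and their durations sum to at most $k^{2-p}r^p$. Since $w$ is bounded on $Q$, the construction stops at some index $n$. Then $\sum_{j=0}^nr_j=r$.

Apply Lemma 6 in each cylinder. It gives (7) for $w$ at times not exceeding $t_0$. These times are positive, because $w$ vanishes for $t\le0$. Since $w\le u$, (7) also holds for $u$. Lemma 5 completes the proof. ∎

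**Corollary 8.** *Let $T<\infty$, and suppose that $B_{4R}(y)\Subset\Omega$ contains no blow-up ball of $u$. Then there is $M<\infty$ with the following property. If $w$ is a solution in $B_{2R}(y)\times(-\infty,T/2)$, with $w=0$ for $t\le0$ and $w\le u$ for $t>0$, then*

$$w\le M\quad\text{on }B_R(y)\times(0,T/4].$$

*Proof.* Otherwise there are such solutions $w_n$ and points of $B_R(y)\times(0,T/4]$ at which $w_n$ takes a value $L_n\to\infty$. We may assume $L_n\ge4$. Fix $r<R$ with $r^p<T/4$.

Proposition 7 gives balls $B_{cr}(y_n)\subset B_{4R}(y)$ and times $t_n\in(0,T/2]$ with $u(t_n)\ge cL_n/4$ on $B_{cr}(y_n)$. For every $\tau>0$, $u$ is bounded on $\bar B_{4R}(y)\times[\tau,T/2]$. Hence $t_n\to0$. Along a subsequence $y_n\to y_\infty$, and $B_{cr/2}(y_\infty)$ is a blow-up ball, a contradiction. ∎

## 4. Proof of Theorem 1

We may assume $T<\infty$. Let $\mathcal R$ be the set of $y\in\Omega$ for which some ball $B_{4R}(y)\Subset\Omega$ satisfies

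$$L:=\liminf_{s\to0}\int_{B_{4R}(y)}u(s)<\infty.\tag{11}$$

This set is open, and (3) holds for $\mathcal S=\Omega\setminus\mathcal R$ by definition. Fix $y$ and $R$ as in (11). Balls are now centred at $y$. We first prove

$$\sup_{0<t\le T/4}\int_{B_R}u(t)<\infty.\tag{12}$$

**Step 1: proof of (12) for $p\ge2$.** By Lemma 4 and (11), $B_{4R}$ contains no blow-up ball. Let $M$ be given by Corollary 8.

For $0<s<T/4$, let $w^s$ be the solution from (T2) on $B_{2R}\times(s,T/2)$, with initial value $0$ and lateral values $u$. Extend it by zero for $t\le s$. The extension is a bounded weak solution, and is continuous by (T1).

Corollary 8 gives $w^s\le M$ on $B_R\times(0,T/4]$, independently of $s$. By (6),

$$\int_{B_R}u(t)\le M|B_R|+\int_{B_{2R}}u(s)\qquad(s<t\le T/4).$$

Taking the lower limit as $s\to0$ bounds the left-hand side by $M|B_R|+L$.

**Step 2: an energy inequality for all $p>1$.** Choose $a\in(0,p-1)$ with $ap<1/(N+1)$, and put

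$$\beta=(1+a)(p-1),\qquad\lambda=p-1-a+\frac1{N+1}.$$

Then $\beta<\lambda$. If $p<2$, take $a$ so small that also $\beta<1$. Choose $\gamma$ so large that $\gamma-p\ge\gamma\beta/\lambda$ and, if $p<2$, also $\gamma-p\ge\gamma\beta$.

Let $g(\sigma)=1-(1+\sigma)^{-a}$ and $G(\sigma)=\int_0^\sigma g$. Then $\sigma/2-C\le G(\sigma)\le\sigma$. For a smooth cutoff $0\le\zeta(x)\le1$ supported in $B_{4R}$, define the following integrals over $B_{4R}\times(s,t)$:

$$E=\iint(1+u)^{-1-a}|\nabla u|^p\zeta^\gamma,\qquad Y=\iint(1+u)^\beta\zeta^{\gamma-p}.$$

Hölder's inequality gives

$$\iint|\nabla u|^{p-1}\zeta^{\gamma-1}\le E^{(p-1)/p}Y^{1/p}.\tag{13}$$

Test (1) with $g(u)\zeta^\gamma$, and use (13) and Young's inequality. We obtain

$$\int G(u(t))\zeta^\gamma+\frac{ac_0}2E+\iint f(u)g(u)\zeta^\gamma\le\int u(s)\zeta^\gamma+CY.\tag{14}$$

Here and in the rest of this section, constants are independent of $0<s<t\le T/4$.

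**Step 3: proof of (12) for $p<2$.** Take $\zeta=1$ on $B_R$. We have

$$(1+u)^\beta\zeta^{\gamma-p}\le\big((1+u)\zeta^\gamma\big)^\beta\le C+2G(u)\zeta^\gamma .$$

By (14) and Gronwall's inequality, $\int G(u(t))\zeta^\gamma\le C\big(1+\int_{B_{4R}}u(s)\big)$. Now use (11).

**Step 4: integrability, for all $p>1$.** Take $t=T/4$, and let $\zeta$ be supported in $B_R$ with $\zeta=1$ on $B_{R/2}$. By (12) and (14), $E\le C(1+Y)$. Put

$$v=(1+u)^{(p-1-a)/p}\zeta^{\gamma/p},\qquad X=\iint(1+u)^\lambda\zeta^\gamma.$$

Then $\iint|\nabla v|^p\le C(E+Y)$. At almost every time, the inequalities of Hölder and Sobolev, together with (12), give

$$\int(1+u)^\lambda\zeta^\gamma\le\|v\|_{L^{p(N+1)/N}}^p\Big(\int_{B_R}(1+u)\Big)^{1/(N+1)}\le C\int|\nabla v|^p.$$

Thus $X\le C(1+Y)$. By the choice of $\gamma$, we also have $Y\le CX^{\beta/\lambda}$.

Since $\beta<\lambda$ and $X$ is finite for $s>0$, the quantities $X$, $Y$ and $E$ stay bounded as $s\to0$. Note that $f(u)\le f(1)+f(u)g(u)/g(1)$. By (13) and (14), both $|\nabla u|^{p-1}$ and $f(u)$ are integrable on $B_{R/2}\times(0,T/4)$. As $y\in\mathcal R$ was arbitrary, they belong to $L^1_{loc}(\mathcal R\times[0,T))$.

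**Step 5: the measure.** For $\varphi\in C_c^\infty(\mathcal R)$,

$$\int u(s)\varphi=\int u(T/4)\varphi+\int_s^{T/4}\!\!\int\big(A(x,t,\nabla u)\cdot\nabla\varphi+f(u)\varphi\big).$$

By Step 4, the right-hand side converges as $s\to0$. The limit is a nonnegative distribution, hence a Radon measure $\mu$ on $\mathcal R$. By (12), the convergence extends to all $\varphi\in C_c(\mathcal R)$. This proves (2). ∎

## 5. Proof of Theorem 2

We first convert concentrated mass into a density estimate.

**Lemma 9.** *Let $p\ge2$ and assume (S). There are $\alpha,\varepsilon_*\in(0,1)$, depending only on the data, with the following property. Let $h,r>0$, $\bar B_r(y)\subset\Omega$ and $\theta=h^{2-p}r^p<T/2$. Suppose that*

$$r^pF_*(h)\le\varepsilon_*h^p,\qquad\int_{B_{r/2}(y)}u(s)\ge hr^N\ \text{ for some }s\in(0,\theta).$$

*Then $|\{u(t)\ge\alpha h\}\cap B_r(y)|\ge\alpha|B_r|$ for some $t\in(0,2\theta)$.*

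*Proof.* By (5), assume $h=r=1$ and $y=0$. The first hypothesis becomes $\int_1^\infty f(\sigma)\sigma^{-q-1}d\sigma\le\varepsilon_*$.

Choose $0\le w_0\le u(s)$ of mass $1$, vanishing outside $B_{1/2}$. Let $w\le u$ be the solution from (T2) on $B_1\times(s,s+1)$ with zero lateral values. Testing with $\min\{w,\ell\}$ gives

$$\iint|\nabla\min\{w,\ell\}|^p\le\ell/c_0\qquad(\ell>0).$$

The same test, divided by $\ell$, gives $\int w(t)\le1$ as $\ell\to0$. By (T4) with $e=1$, the space-time measure of the superlevel sets satisfies

$$|\{w\ge\ell\}|\le C\ell^{-q}.\tag{15}$$

Decompose the cylinder into $\{w\le1\}$ and the sets $\{2^i<w\le2^{i+1}\}$, $i\ge0$. We obtain

$$\iint f(w)\le f(1)|B_1|+C\sum_{i\ge0}f(2^{i+1})2^{-iq}\le C\varepsilon_*.$$

For $0<\tau\le1$, the same decomposition and Hölder's inequality give

$$\int_s^{s+\tau}\!\!\int|\nabla w|^{p-1}\le C\sum_{i\ge0}2^{i(p-1)/p}\min\{\tau,2^{-iq}\}^{1/p}=:\omega(\tau).$$

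Since $q>p-1$, $\omega(\tau)\to0$ as $\tau\to0$.

Test the equation with a fixed cutoff equal to $1$ on $B_{1/2}$. If $\tau$ and $\varepsilon_*$ are small, depending only on the data, then

$$\int w(t)\ge1-C\omega(\tau)-C\varepsilon_*\ge\tfrac12\qquad(s<t<s+\tau).$$

Since $q>1$, (15) gives $L$, depending only on the data, with $\iint_{\{w>L\}}w\le\tau/8$. Put $a=1/(8|B_1|)$. Integrating $w$ over $B_1\times(s,s+\tau)$ yields

$$\frac\tau2\le\frac\tau8+\frac\tau8+L\int_s^{s+\tau}|\{w(t)\ge a\}|\,dt.$$

So $|\{w(t)\ge a\}|\ge1/(4L)$ for some $t\in(s,s+\tau)$. As $w\le u$, the lemma follows. ∎

**Proposition 10.** *Under the hypotheses of Theorem 2 there is $c>0$, depending only on the data, with the following property. Given $k\ge1$ and $r,\tau>0$, there is $m_0<\infty$, independent of $u$, such that if $\bar B_{2r}(y)\subset\Omega$, $\tau<T$, and*

$$\limsup_{t\to0}\int_{B_\rho(y)}u(t)>m_0\quad\text{for all }\rho\in(0,r),$$

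*then $u(t)\ge ck$ on $B_{cr/2}(y)$ for some $t\in(0,\tau)$.*

*Proof.* Take $\alpha$ and $\varepsilon_*$ from Lemma 9. Take $c$ from Lemma 5, with this $\alpha$ and $H=q\alpha^{1-p}$. Choose $0<\delta\le cr/4$ with $3\delta^{p-1}r<\tau$. Put $k_j=\Lambda^jk$ and $h_j=k_j/\alpha$.

The function $s^{-q-1}F_*(s)$ is nonincreasing, so

$$\int_{h_{j-1}}^{h_j}F_*(s)^{-1/p}ds\le Ch_jF_*(h_j)^{-1/p}.$$

Since $K_*=\infty$, the numbers $e_j=\min\{\delta,\varepsilon_*^{1/p}h_jF_*(h_j)^{-1/p}\}$ have divergent sum. Choose $n$ and $r_j\in(0,e_j]$ with $\sum_{j=0}^nr_j=r$. Set $m_0=\max_{j\le n}h_jr_j^N$.

Lemma 9 applies to each pair $(h_j,r_j)$. It gives the density bound in (7), with $x_j=y$ and $t_j<2\delta^{p-1}r$. By (4),

$$f(k_j)r_j^p\le qh_j^{-1}F_*(h_j)r_j^p\le qh_j^{p-1}=Hk_j^{p-1}.$$

Lemma 5 now gives $u\ge ck$ on a ball of radius $cr$, centred within $2\delta$ of $y$, at a time less than $3\delta^{p-1}r$. This ball contains $B_{cr/2}(y)$. ∎

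*Proof of Theorem 2(a).* Let $y\in\mathcal S$ and $\bar B_{2r}(y)\subset\Omega$. Proposition 10 applies for all $k\geq1$ and $\tau<T$, so $B_{cr/2}(y)$ is a blow-up ball. By Lemma 4, $u(t)\to\infty$ uniformly on it. Thus $\mathcal S$ is open as well as relatively closed, and (a) follows. ∎

*Proof of Theorem 2(b).* Suppose a solution of the model equation satisfies $u(s)\ge a$ on $B_\rho(x)$. Put $p'=p/(p-1)$, $C_p=N(p')^{p-1}$ and

$$\psi(z,t)=\phi_a(t-s)-a\big(|z-x|/\rho\big)^{p'}-C_pa^{p-1}\rho^{-p}(t-s).$$

Then $\psi_t-\Delta_p\psi=-f(\phi_a(t-s))\le-f(\psi_+)$. Also $\psi\le u$ on the parabolic boundary of $B_\rho(x)\times(s,T)$. By comparison, and since $\phi_a$ is nonincreasing,

$$u(x,t)\ge\phi_a(t)-C_pa^{p-1}\rho^{-p}t\qquad(s<t<T).\tag{16}$$

If $\mathcal S\ne\emptyset$, part (a) lets us use (16) for all $x,a,\rho$, with $s$ arbitrarily small. Letting $\rho\to\infty$ and then $a\to\infty$ gives $u\ge\phi_\infty$.

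Next fix $x,t,a,\rho$. Apply Proposition 10 with $y=0$, $\tau=t$, $ck\ge a$, and $r$ so large that $B_\rho(x)\subset B_{cr/2}(0)$. It shows that $u_m$ satisfies (16) for all large $m$. Hence $\lim u_m\ge\phi_\infty$. The reverse inequality is in (T5). ∎

## 6. Proof of Theorem 3

We add absorption at widely separated heights. Each added term removes a fixed fraction of the mass, while the long gaps between the heights keep $K$ infinite.

**Step 1: one absorbing term.** For $m,h>0$, let

$$g_{m,h}(s)=(h/m)^{p/N}(s-h)_+^{p-1}.$$

A change of variables gives

$$\int_0^\infty g_{m,h}(s)s^{-q-1}ds=C(N,p)\,m^{-p/N}.\tag{17}$$

Let $z=u[g_{1,1},1]$. Then $\|z(1)\|_1<1$. Otherwise (T5) would give $z=v_1$ for $0<t\le1$, and so $g_{1,1}(v_1)=0$ there. This is impossible because $v_1$ is unbounded.

Fix $\vartheta\in(0,1)$ with $\vartheta\ge\|z(1)\|_1$. For $t\ge1$, $z$ lies below the solution of $v_t=\Delta_pv$ that starts from $z(1)$. By (T5),

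$$\|(z-v_\vartheta)_+(t)\|_1\to0\quad\text{as }t\to\infty.$$

With $\ell=(m/h)^{1/N}$, scaling gives

$$u[g_{m,h},m](x,t)=h\,z(x/\ell,\ h^{p-2}\ell^{-p}t).$$

The same scaling sends $v_\vartheta$ to $v_{\vartheta m}$ and multiplies $L^1$ norms by $m$. Also $h^{p-2}\ell^{-p}\to\infty$ as $h\to\infty$. Hence, for fixed $m,t>0$,

$$\lim_{h\to\infty}\|(u[g_{m,h},m]-v_{\vartheta m})_+(t)\|_1=0.\tag{18}$$

**Step 2: construction of $f$.** Put $m_n=\vartheta^{-n}$ and

$$f_0(s)=s^{p-1}\ln^2(1+s),\qquad f_{n+1}=f_n+g_{m_{n+1},h_{n+1}},\qquad w_n=u[f_n,m_n].$$

The heights are chosen inductively, starting with $h_0=1$.

Suppose $f_n$ is defined. Its primitive satisfies $F_n(s)\le C_ns^p\ln^2(e+s)$. Since $p\ge2$, this gives $\int_1^\infty F_n^{-1/p}=\infty$. By (T5), choose $t_n\in(0,1)$ with $\|v_{m_n}(t_n)-w_n(t_n)\|_1\le2^{-n}$. Using (18), choose $h_{n+1}\ge h_n+1$ so large that

$$\int_1^{h_{n+1}}F_n^{-1/p}\ge n,\qquad\|(u[g_{m_{n+1},h_{n+1}},m_{n+1}]-v_{m_n})_+(t_n)\|_1\le2^{-n}.$$

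Since $f_{n+1}\ge g_{m_{n+1},h_{n+1}}$, comparison gives $\|(w_{n+1}-w_n)_+(t_n)\|_1\le2^{1-n}$. Since $f_{n+1}\ge f_n$, the same bound holds at time $1$. Therefore

$$\|w_n(1)\|_1\le1+\sum_{j\ge0}2^{1-j}=5\quad\text{for all }n.$$

Let $f=\lim f_n$, which is a locally finite sum. It is convex, and $f(s)/s^{p-1}$ increases from $0$ to $\infty$. Condition (S) follows from (17), and $J<\infty$ follows from $f\ge f_0$. Since $f=f_n$ on $[0,h_{n+1}]$, we have $K=\infty$.

By (T5) and (T1), $U=\lim_mu[f,m]\le\phi_\infty$ is a solution. As $u[f,m_n]\le w_n$, monotone convergence gives

$$\|U(1)\|_1\le5.\tag{19}$$

**Step 3: $U$ has no blow-up ball.** Suppose $B_{\rho_0}(y)$ is one. Fix $k\ge1$, $r>0$ and $0<\delta<\rho_0$, and put $k_j=\Lambda^jk$.

For $s\ge k_{j+1}$ we have $F(s)\ge k_jf(k_j)$. Hence

$$\int_{k_{j+1}}^{k_{j+2}}F^{-1/p}\le\Lambda^2\big(k_j^{p-1}/f(k_j)\big)^{1/p}.$$

Because $K=\infty$, we can choose finitely many $r_j\in(0,\delta]$ with sum $r$ and $f(k_j)r_j^p\le k_j^{p-1}$. We can also choose $t_j<\delta$ with $U(t_j)\ge k_j$ on $B_{\rho_0}(y)$.

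Apply Lemma 5 with $x_j=y$ and $\alpha=H=1$. For $\delta\le cr/4$, it gives $U\ge ck$ on $B_{cr/2}(y)$ at a time at most $\delta+\delta^{p-1}r$.

Here $k$ and $r$ are arbitrarily large and $\delta$ is arbitrarily small. Estimate (16), whose proof used no growth condition on $f$, now gives $U(x,1)\ge\phi_1(1)$ for all $x$. Since $f$ is locally Lipschitz, $\phi_1(1)>0$. This contradicts (19).

**Step 4: the trace of $U$.** Let $y\ne0$ and $0<4R<|y|$. Since $u[f,m]\le v_m$, the function $u[f,m]$ tends to zero uniformly on $\bar B_{4R}(y)$ as $t\to0$. By the usual local energy estimate, its extension by zero to $t\le0$ is a solution in $B_{2R}(y)\times\mathbb R$.

By Step 3 and Corollary 8, these extensions are bounded near $(y,0)$, uniformly in $m$. By (T1) they are equicontinuous there. So $U$ vanishes continuously at $(y,0)$.

Finally, $U\ge u[f,m]$ for every $m$, so (3) holds at the origin. Thus $U$ has trace $(\{0\},0)$. ∎
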